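\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Oc}{\mathcal O}
\newcommand{\zz}{\boldsymbol z}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Bethe subalgebras for arbitrary parameters]
{Bethe subalgebras of the group algebra of the symmetric group
for arbitrary values of parameters}
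\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bethe subalgebra
$\Bc_{n,\hbar}(z_1,\dots,z_n)\subset\C[\Sg_n]$ of {\sl XXX} type is maximal
commutative if and only if no subsequence of $(z_1,\dots,z_n)$ is a cyclic shift
of $(c,c+\hbar,c,c\pm\hbar)$. We give the corresponding criterion for each
irreducible representation, and list the irreducible representations in which
the image of the Bethe subalgebra is always a Frobenius algebra. This disproves
all three parts of a conjecture of Mukhin, Tarasov, and Varchenko.
\end{abstract}

\maketitle

\section{Introduction}

The transfer matrices of the periodic {\sl XXX} spin chain with inhomogeneities
$\zz=(z_1,\dots,z_n)$ and step $\hbar\ne0$ generate a commutative subalgebra
$\Bc_{n,\hbar}(\zz)$ of $\C[\Sg_n]$, the Bethe subalgebra of Mukhin, Tarasov, and
Varchenko \cite{MTV1}. It is the direct sum of its images
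$\Bc_{n,\hbar,\la}(\zz)\subset\End(M_\la)$, where $M_\la$, $\la\vdash n$, are
the irreducible $\Sg_n$-modules. Assume that
\begin{equation}\label{old}
z_i-z_j\ne\hbar\qquad\text{for all }\ 1\le j<i\le n .
\end{equation}
Then by \cite[Theorem 7.3]{MTV1} and \cite{MTV2}, the subalgebra
$\Bc_{n,\hbar}(\zz)$ is maximal commutative, each $\Bc_{n,\hbar,\la}(\zz)$ is the
algebra of functions on a fiber of a discrete Wronski map, and each
$\Bc_{n,\hbar,\la}(\zz)$ is a Frobenius algebra. Conjecture~7.4 of \cite{MTV1}
predicts that these three assertions hold for all $\zz$.

Condition \eqref{old} means that the Yangian module of the chain is generated by
its highest vector. The later extensions of the theorem to supersymmetric chains
\cite{CLV}, \cite{LM} retain this hypothesis. We know of no earlier result
deciding the conjecture.

In this paper we replace \eqref{old} by a necessary and sufficient condition.
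A \emph{crossing} of $\zz$ is a subsequence $(z_i,z_j,z_k,z_l)$, $i<j<k<l$, which
for some $c\in\C$ is a cyclic shift of
\[
(c,\,c+\hbar,\,c,\,c+\hbar)\qquad\text{or}\qquad(c,\,c+\hbar,\,c,\,c-\hbar).
\]
We call these crossings of the \emph{first} and of the \emph{second kind},
respectively. By Theorem~\ref{main}, \emph{the subalgebra $\Bc_{n,\hbar}(\zz)$ is
maximal commutative if and only if $\zz$ has no crossings}. The same condition is
necessary and sufficient for the description by the Wronski map. Thus the
exceptional set of parameters has codimension three, whereas \eqref{old} removes
a union of hyperplanes. Theorem~\ref{mainla} gives the criterion for each $\la$
separately.

\begin{example}
Let $n=4$ and $\hbar=1$, so that $\sum_\la\dim M_\la=10$. For $\zz=(0,1,0,1)$,
the image of the Bethe subalgebra in $\End(M_{(3,1)})$ is spanned by the identity
and a nilpotent operator of rank one, and $\dim\Bc_{4,1}(\zz)=8$.
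For $\zz=(0,1,0,-1)$, the subalgebra acts on $M_{(2,2)}$ by scalars and has
dimension $9$. The sequence $(0,1,1,0)$ violates \eqref{old} but has no
crossings, and the dimension is $10$.
\end{example}

By Theorem~\ref{frob}, \emph{the algebra $\Bc_{n,\hbar,\la}(\zz)$ is Frobenius
for all $\zz$ if and only if $n\le5$ or $\la$ is one of $(n)$, $(n-1,1)$,
$(2,1^{n-2})$, $(1^n)$}. Hence the first two assertions of the conjecture are
true exactly for $n\le3$, and the third one exactly for $n\le5$.

Two results hold with no restriction on $\zz$. The Wronski map always gives the
eigenvalues of the Bethe subalgebra with their algebraic multiplicities, see
Proposition~\ref{spec}. For hook partitions the algebra itself is described
explicitly, see Theorem~\ref{hook}. For other partitions we do not compute
$\dim\Bc_{n,\hbar,\la}(\zz)$ when it is less than $\dim M_\la$. Nor do we
describe the set of all $\zz$ at which the Frobenius property fails.

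Section~\ref{sB} contains the definitions and the results of \cite{MTV1},
\cite{MTV2} that we use. Hook partitions are treated in Section~\ref{sH}, and the
required Yangian modules in Section~\ref{sY}. The main theorems are in
Sections~\ref{sM} and~\ref{sF}. Two lemmas on spaces of polynomials are proved in
the Appendix.

\section{Bethe subalgebras $\Bc(\zz)$ and the discrete Wronski map}\label{sB}

The Bethe subalgebra does not change if all $z_a$ are shifted by the same number,
or if $\hbar$ and all $z_a$ are multiplied by the same nonzero number
\cite[Lemma 6.10]{MTV1}. From now on $\hbar=1$, and we write $\Bc(\zz)$ and
$\Bc_\la(\zz)$. Denote by $\si_{ab}$ the transposition of $a$ and $b$, and set
$P(u)=\prod_{a=1}^n(u-z_a)$.

Let $V=\C^N$. The symmetric groups act on tensor powers of $V$ by permutations.
For $m=0,\dots,N$, consider $V^{\otimes n}\otimes\Lambda^mV\subset
V^{\otimes(n+m)}$ and the partial trace
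\[
T_m(u)=\tr_{\Lambda^mV}\Bigl(u-z_n+\sum_{i=1}^m\si_{n,n+i}\Bigr)\cdots
\Bigl(u-z_1+\sum_{i=1}^m\si_{1,n+i}\Bigr).
\]
In particular, $T_0=P$. The following facts are in \cite[Sections 6, 7]{MTV1}.
For $N\ge n$, the coefficients of the polynomials $T_m(u)$ lie in
$\C[\Sg_n]\subset\End(V^{\otimes n})$ and generate $\Bc(\zz)$. This algebra is
commutative, does not depend on $N$, and contains the center of $\C[\Sg_n]$.
For any $N$, the coefficients generate the image of $\Bc(\zz)$ in
$\End(V^{\otimes n})$. We have $T_1(u)=NP(u)+S(u)$, where
\begin{equation}\label{S}
S(u)=\sum_{j=1}^n\ \sum_{i_1<\dots<i_j}(i_1\,i_2\,\dots\,i_j)
\prod_{a\notin\{i_1,\dots,i_j\}}(u-z_a).
\end{equation}
The elements $K_a=S(z_a)=T_1(z_a)$ of $\Bc(\zz)$ factorize:
\begin{equation}\label{K}
\begin{split}
K_a={}&(z_a-z_{a-1}+\si_{a-1,a})\cdots(z_a-z_1+\si_{1a})\\
&\times(z_a-z_n+\si_{an})\cdots(z_a-z_{a+1}+\si_{a,a+1}).
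\end{split}
\end{equation}

Call two sequences \emph{equivalent} if they are related by cyclic shifts and by
exchanges of adjacent entries whose difference is not $\pm1$.

\begin{lem}[{\cite[Propositions 6.11, 6.13]{MTV1}}]\label{moves}
If $\zz$ and $\zz'$ are equivalent, then $\Bc(\zz)$ and $\Bc(\zz')$ are conjugate
by an invertible element of $\C[\Sg_n]$.
\end{lem}

Let $\la\vdash n$ have at most $N$ parts. Let $\Omega_\la$ be the Schubert cell of
subspaces $U\subset\C[u]$ having a basis $f_1,\dots,f_N$ with
$\deg f_i=\la_i+N-i$. It is an affine space of dimension $n$. Set
\begin{equation}\label{F}
F_m(u)=C\det\bigl(f_j(u-i)\bigr)_{i\in\{0,\dots,N\}\setminus\{m\},\ j=1,\dots,N}\,,
\qquad m=0,\dots,N,
\end{equation}
where $C$ is chosen so that the polynomial $F_0$, of degree $n$, is monic.
The map $U\mapsto F_0$ is the discrete Wronski map. Let $\Oc_\la(\zz)$ be the
quotient of $\C[\Omega_\la]$ by the relations $F_0(u)=P(u)$. It does not depend
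on the order of $z_1,\dots,z_n$.

\begin{thm}[{\cite[Theorem 7.3]{MTV1}, \cite[Section 6]{MTV2}}]\label{MTV}
The coefficients of $F_0,\dots,F_N$ generate $\C[\Omega_\la]$. If $\zz$ satisfies
\eqref{old}, then $F_m(u)\mapsto T_m(u)$ defines an isomorphism
$\Oc_\la(\zz)\to\Bc_\la(\zz)$, this algebra is Frobenius, and $M_\la$ is
isomorphic to its regular representation.
\end{thm}

Any sequence satisfies \eqref{old} once it is arranged by decreasing real parts.
So $\Oc_\la(\zz)$ is a Frobenius algebra of dimension $\dim M_\la$ for all $\zz$.
Recall that a finite-dimensional commutative algebra is Frobenius if and only if
each of its local factors has a one-dimensional socle.

\begin{prop}\label{spec}
For any $\zz$, the assignment $F_m(u)\mapsto T_m(u)$ defines a surjective
homomorphism $\psi_\la:\Oc_\la(\zz)\to\Bc_\la(\zz)$. The $\Oc_\la(\zz)$-modules
$M_\la$ and $\Oc_\la(\zz)$ have the same composition factors, counted with
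multiplicities.
\end{prop}

\begin{proof}
A polynomial relation among the coefficients of the $F_m$ in $\C[\Omega_\la]$
holds for the coefficients of the $T_m$ on $M_\la$ under condition \eqref{old},
and hence for all $\zz$. Since $T_0=P$, this gives $\psi_\la$.
For $f\in\C[\Omega_\la]$, the trace of $f$ on $M_\la$ is a polynomial in $\zz$.
Under \eqref{old} it equals the trace of $f$ on $\Oc_\la(\zz)$. So this polynomial
is symmetric, and rearranging $\zz$ shows that the two traces agree for all $\zz$.
\end{proof}

Thus the eigenvalues of $\Bc(\zz)$ on $M_\la$ are the points $U\in\Omega_\la$ with
$F_0=P$. In particular, simplicity of the spectrum does not depend on the order of
$z_1,\dots,z_n$.

\begin{lem}\label{equiv}
The following properties of a pair $(\la,\zz)$ are equivalent.
\begin{enumerate}
\item[i)] $\psi_\la$ is an isomorphism, that is, $\dim\Bc_\la(\zz)=\dim M_\la$.
\item[ii)] $M_\la$ is isomorphic to the regular representation of $\Bc_\la(\zz)$.
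\item[iii)] $\Bc_\la(\zz)$ is a maximal commutative subalgebra of $\End(M_\la)$.
\item[iv)] All joint eigenspaces of $\Bc_\la(\zz)$ in $M_\la$ are one-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
Assume i). For each local factor of $\Oc_\la(\zz)$, choose a vector in the
corresponding summand of $M_\la$ that is not annihilated by the socle. The sum of
these vectors has zero annihilator. This gives ii), and then iv), because the
socles are one-dimensional. Clearly, ii) implies iii).

The centralizer of $\Bc_\la(\zz)$ in $\End(M_\la)$ is defined by linear equations
depending polynomially on $\zz$. Its dimension equals $\dim M_\la$ for generic
$\zz$, and so is at least $\dim M_\la$ for all $\zz$. Since
$\dim\Bc_\la(\zz)\le\dim M_\la$, iii) implies i). Finally, under iv) the faithful
module $M_\la^*$ is cyclic by Nakayama's lemma, which gives i).
\end{proof}

A pair $(\la,\zz)$ with these properties will be called \emph{regular}.

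\section{Bethe algebras for hook partitions}\label{sH}

Let $E=\C^n/\C(e_1+\dots+e_n)$ be the standard representation of $\Sg_n$, so that
$M_{(n-r,1^r)}=\Lambda^rE$. Define $H\in\End(E)$ by
\begin{equation}\label{H}
H(e_a-e_{a+1})=(z_a-1)\,e_a-z_{a+1}\,e_{a+1}\,,\qquad a\in\Z/n\Z .
\end{equation}
This is consistent because the right-hand sides add up to zero in $E$. Let $H_i$
denote $H$ acting on the $i$-th factor of $E^{\otimes r}$. Set
$\Delta(u)=P(u+1)-P(u)$.

Given $c\in\C$, form a cyclic word $\omega_0$ from $\zz$ by replacing each entry
$c$ by $\mathsf x$, each entry $c+1$ by $\mathsf y$, and erasing the other entries.
For $j\ge1$, let $k_j(c)$ be the number of adjacent pairs $\mathsf{xy}$ in
$\omega_{j-1}$, and let $\omega_j$ be obtained by erasing all these pairs.

\begin{thm}\label{hook}
Let $\la=(n-r,1^r)$, and let $\zz$ be arbitrary.
\begin{enumerate}
\item[i)] We have $\det(u-H)=\Delta(u)/n$, and $S(u)$ acts on $\Lambda^rE$ as
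\begin{equation}\label{SH}
\Delta(u)\prod_{i=1}^r\frac{u-1-H_i}{u-H_i}\,.
\end{equation}
\item[ii)] The number of Jordan blocks of $H$ with eigenvalue $c$ and size at least
$j$ equals $k_j(c)$ if $k_j(c)>0$, and is at most one if $k_j(c)=0$.
\item[iii)] The algebra $\Bc_\la(\zz)$ is generated by the operators
$H_1^k+\dots+H_r^k$, $k\ge1$.
\item[iv)] If $\zz$ has no crossings of the first kind, then $(\la,\zz)$ is regular.
\end{enumerate}
\end{thm}

Items i) and ii) determine the Jordan form of $H$. The eigenvalues of \eqref{SH}
are those of the $\mathfrak{gl}_{1|1}$ chain, whose Bethe algebra on cyclic modules
was found in \cite{LM}. The passage from $\omega_{j-1}$ to $\omega_j$ is the
$10$-elimination for the periodic box-ball system \cite{MIT}; a related description
of Smith forms of bidiagonal matrices is given in \cite{KT}.

\begin{proof}
i) It suffices to consider generic $\zz$. So let the $z_a$ be distinct,
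$\Delta(z_a)\ne0$, and the roots of $\Delta$ simple. Fix a root $t$.
For an ordering $\rho$ of $\{1,\dots,n\}$, set
\[
\phi^\rho(e_a)=\prod_{b\text{ before }a}(t-z_b+1)\prod_{b\text{ after }a}(t-z_b).
\]
The sum over $a$ telescopes to $\Delta(t)=0$, so $\phi^\rho$ is a nonzero element
of $E^*$. Let $\phi$ correspond to the standard ordering. Then
$(t-z_a+1)\,\phi(e_a)=(t-z_{a+1})\,\phi(e_{a+1})$ for $a\in\Z/n\Z$, that is,
$\phi H=t\phi$. This gives the characteristic polynomial, and the covectors $\phi$
for the $n-1$ roots form a basis of $E^*$.

If $b$ immediately precedes $a$ in $\rho$, and $\rho'$ is obtained by exchanging
them, then evaluation on each $e_i$ shows that
\[
\phi^\rho\,(z_a-z_b+\si_{ab})=(z_a-z_b+1)\,\phi^{\rho'}.
\]
If $a$ is the first element of $\rho$, and $\rho''$ is obtained by moving it to the
end, then $P(t+1)=P(t)$ gives $(t-z_a)\,\phi^\rho=(t-z_a+1)\,\phi^{\rho''}$.
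Since $\prod_{b\ne a}(z_a-z_b+1)=\Delta(z_a)$, formula \eqref{K} yields
\[
\phi K_a=\Delta(z_a)\,\frac{z_a-1-t}{z_a-t}\,\phi .
\]
A transposition $\si$ is a reflection of $E$. Hence for a number $s\ne-1$ the
element $s+\si$ acts on $\Lambda^rE$ as $(s+1)^{1-r}\Lambda^r\bigl((s+\si)|_E\bigr)$,
and $K_a$ acts as $\Delta(z_a)^{1-r}\Lambda^r(K_a|_E)$. Thus $S(u)$ and \eqref{SH}
agree at $u=z_1,\dots,z_n$. Both are polynomials of degree $n-1$ on $\Lambda^rE$,
because the roots of $\Delta$ are the simple eigenvalues of $H$. So they coincide.

ii) Consider the $\C[t]$-module with generators $e_a$, $a\in\Z/n\Z$, and relations
$(t-z_a+1)\,e_a=(t-z_{a+1})\,e_{a+1}$. The determinant of the relations is
$\Delta(t)$, so the module has dimension $n-1$. It maps onto $E$, with $t$ acting
as $H$, and hence is isomorphic to $E$.

Let $\eps=t-c$. Say that a $\C[[\eps]]$-module $M$ has type $\omega$ if it is given
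by generators $g_i$, $i\in\Z/m\Z$, and relations $\alpha_ig_i=\beta_ig_{i+1}$, where
$\alpha_i,\beta_i$ are nonzero series of orders $p_i,q_i$, and $\omega$ is the
cyclic word $\prod_i\mathsf y^{p_i}\mathsf x^{q_i}$. The generalized eigenspace
$E_c$ of $H$ has type $\omega_0$.

If $m>1$ and some $\alpha_i$ or $\beta_i$ is a unit, one generator can be eliminated
without changing the type. If $\omega$ does not contain both letters, this process
ends with $m=1$, and $M$ is cyclic. Otherwise it ends with all $p_i,q_i$ positive.
Then $m$ is both the minimal number of generators of $M$ and the number of pairs
$\mathsf{xy}$ in $\omega$. Moreover, $\eps M$ has the presentation with coefficients
$\alpha_i/\eps$, $\beta_i/\eps$, whose type is $\omega$ with these pairs erased.
The claim follows, since the number of blocks of size at least $j$ is the minimal
number of generators of $\eps^{j-1}E_c$.

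iii), iv) Divide \eqref{SH} by $\Delta(u)$ and expand the logarithm in powers of
$u^{-1}$. This shows that the coefficients of $S(u)$ and the power sums of the $H_i$
generate the same subalgebra $\mathcal A\subset\Bc_\la(\zz)$.

If $\zz$ has no crossings of the first kind, then $k_1(c)\le1$ for all $c$, and
$E\cong\C[t]/(\Delta)$ by ii). So $\Lambda^rE$ is a quotient of the space of
skew-symmetric polynomials in $r$ variables, which is a cyclic module over the
symmetric polynomials. Hence $\dim\mathcal A=\dim M_\la$, and iv) follows.

This applies, in particular, to the rearrangement of an arbitrary $\zz$ by
decreasing real parts. Therefore $\Oc_\la(\zz)$ is always generated by the
coefficients of $F_1(u)$, and iii) follows from Proposition~\ref{spec}.
\end{proof}

\section{Modules over the Yangian $Y(\gln)$}\label{sY}

From now on $N\ge n$, unless stated otherwise. The Yangian $Y(\gln)$ acts on
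$V^{\otimes n}$ by the matrix entries of
\[
\Bigl(1+\frac{\si_{0n}}{u-z_n}\Bigr)\cdots\Bigl(1+\frac{\si_{01}}{u-z_1}\Bigr),
\]
where $0$ labels an additional copy of $V$. We denote this module by
$V(\zz)=V(z_1)\otimes\dots\otimes V(z_n)$. The function $T_m(u)/P(u)$ is the image
of the $m$-th transfer matrix, a series whose coefficients lie in $Y(\gln)$ and
commute with $\gln$ \cite[Sections 5, 6]{MTV1}.

Let $L_\la$ be the irreducible $\gln$-module of highest weight $\la$, and set
$X[\la]=\Hom_{\gln}(L_\la,X)$. This functor is exact, and $V(\zz)[\la]=M_\la$.
So a subquotient $X$ of $V(\zz)$ gives a subquotient $X[\la]$ of the
$\Bc(\zz)$-module $M_\la$, determined by the isomorphism class of $X$.

We use the standard fact that the Grothendieck ring of finite-dimensional
$Y(\gln)$-modules is commutative \cite{Kn}, \cite{M}. Write $[X]\ge[X']$ if
$[X]-[X']$ is the class of a module.

Let $\tau$ be a standard tableau of shape $\mu\vdash k$ with contents
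$c_1,\dots,c_k$, and let $\pi_\tau\in\C[\Sg_k]$ be its idempotent in Young's
seminormal form. Denote by $L_\mu(x)$ the evaluation module, that is,
$L_\mu\cong\pi_\tau V^{\otimes k}$ with the action given by
$1+(\si_{01}+\dots+\si_{0k})/(u-x)$. The next lemma is a form of the well-known
fusion procedure, see \cite[Chapter 6]{M}.

\begin{lem}\label{fusion}
The map $\pi_\tau:V(x-c_1,\dots,x-c_k)\to L_\mu(x)$ is a surjective homomorphism.
\end{lem}

\begin{proof}
Let $x=0$ and $\Sigma=\si_{01}+\dots+\si_{0,k-1}$. We have
$\si_{0k}\Sigma=(\si_{1k}+\dots+\si_{k-1,k})\,\si_{0k}$ and
$\pi_\tau(\si_{1k}+\dots+\si_{k-1,k})=c_k\pi_\tau$. Hence
\[
\pi_\tau\Bigl(1+\frac{\si_{0k}}{u+c_k}\Bigr)\Bigl(1+\frac\Sigma u\Bigr)
=\pi_\tau\Bigl(1+\frac{\Sigma+\si_{0k}}u\Bigr).
\]
The claim follows by induction, since $\pi_\tau=\pi_\tau\pi_{\tau'}$, where $\tau'$
is $\tau$ without the box $k$.
\end{proof}

Set $W^+_x=L_{(2)}(x+1)$ and $W^-_x=L_{(1,1)}(x)$. By Lemma~\ref{fusion} and the
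equality $[V(x,x+1)]=[V(x+1,x)]$, there are exact sequences
\begin{equation}\label{seq}
0\to W_x^+\to V(x,x+1)\to W_x^-\to0,\qquad
0\to W_x^-\to V(x+1,x)\to W_x^+\to0,
\end{equation}
in which the submodules are $S^2V$ and $\Lambda^2V$, respectively. The braid
relation shows that a vector fixed by $\si_{12}$ and by $-\si_{23}$ is zero.
So in any $\Sg_3$-module
\begin{equation}\label{zero}
\im(1+\si_{12})\cap\im(1-\si_{23})=0 .
\end{equation}

\begin{lem}\label{split}
Let $y=1$ and $\mu\in\{(3,1),(2,1,1)\}$, or let $y=-1$ and $\mu=(2,2)$. Then
$V(0,1,0,y)=X^+\oplus X^-$, where the submodules $X^+$ and $X^-$ have a common
composition factor containing the $\gln$-module $L_\mu$.
\end{lem}

\begin{proof}
By \eqref{seq}, \eqref{zero}, and a count of dimensions,
\[
V(0,1,0)=\bigl(W_0^+\otimes V(0)\bigr)\oplus\bigl(V(0)\otimes W_0^-\bigr).
\]
(This is the familiar splitting behind the Serre relations, cf.~\cite{KL}.)
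Tensoring with $V(y)$, we get $X^\pm$ with $[X^\pm]=[W_0^\pm]\,[V(0,y)]$.

If $y=1$, then $[X^\pm]\ge[W_0^+]\,[W_0^-]$ for both signs, and
$S^2V\otimes\Lambda^2V=L_{(3,1)}\oplus L_{(2,1,1)}$.

If $y=-1$, then $[X^\pm]\ge[W_0^\pm]\,[W_{-1}^\pm]$. The two standard tableaux of
shape $(2,2)$ give surjections of $V(0,-1,1,0)$ and $V(0,1,-1,0)$ onto
$L_{(2,2)}(0)$. Their idempotents satisfy
$\pi_\tau\si_{12}=\pi_\tau\si_{34}=\pm\pi_\tau$, with the plus sign for the first
tableau and the minus sign for the second. So the surjections factor through
$W^+_{-1}\otimes W^+_0$ and $W^-_0\otimes W^-_{-1}$, respectively.
Hence $[X^\pm]\ge[L_{(2,2)}(0)]$.
\end{proof}

\section{Maximal commutativity of the Bethe subalgebras $\Bc(\zz)$}\label{sM}

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[i)] The sequence $\zz$ has no crossings.
\item[ii)] $\Bc(\zz)$ is a maximal commutative subalgebra of $\C[\Sg_n]$.
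\item[iii)] $\dim\Bc(\zz)=\sum_{\la\vdash n}\dim M_\la$.
\item[iv)] $\bigoplus_{\la\vdash n}M_\la$ is isomorphic to the regular
representation of $\Bc(\zz)$.
\item[v)] All joint eigenspaces of $\Bc(\zz)$ in $\bigoplus_{\la\vdash n}M_\la$ are
one-dimensional.
\item[vi)] $\psi_\la:\Oc_\la(\zz)\to\Bc_\la(\zz)$ is an isomorphism for every
$\la\vdash n$.
\end{enumerate}
Under these conditions, $\Bc(\zz)$ is a Frobenius algebra.
\end{thm}

We deduce this from a finer statement. Inclusion of partitions means inclusion of
their Young diagrams.

\begin{thm}\label{mainla}
A pair $(\la,\zz)$ fails to be regular if and only if at least one of the following
holds:
\begin{enumerate}
\item[a)] $\zz$ has a crossing of the first kind, and $\la$ contains $(3,1)$ or
$(2,1,1)$;
\item[b)] $\zz$ has a crossing of the second kind, and $\la$ contains $(2,2)$.
\end{enumerate}
\end{thm}

The next lemma adapts the classical argument for the conjugacy of Coxeter elements.

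\begin{lem}\label{sort}
A sequence without crossings is equivalent to a sequence satisfying \eqref{old}.
\end{lem}

\begin{proof}
Place the entries on an oriented circle. The absence of crossings means that, for
every value $c$, all entries $c\pm1$ lie in one of the arcs into which the entries
$c$ divide the circle. The allowed exchanges preserve this property. Slide the
entries $c$ along the complementary arc to the first of them, so that they form a
block. This does not break the blocks formed earlier, so we may assume that every
value forms a block.

Divide the set of values into maximal strings $c,c-1,\dots,c-k$. For each string,
move the block $c$ forward until it reaches the block $c-1$, then move these two
together until they reach the block $c-2$, and so on. These moves are allowed,
because the moving segment can be exchanged with every block except the next one
of its string. The strings treated earlier remain unbroken. Now cut the circle at
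the beginning of a string. Then, for every $c$, all entries $c+1$ precede all
entries $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainla}]
Assume a) or b). After a cyclic shift and a translation, $\zz$ has a subsequence
$(0,1,0,y)$ and $\la\supset\mu$, with $y,\mu$ as in Lemma~\ref{split}.

Suppose first that none of the other entries is an integer. By Lemma~\ref{moves},
we may assume that $\zz=(0,1,0,y,\ww)$. Then
\[
M_\la=\bigl(X^+\otimes V(\ww)\bigr)[\la]\oplus\bigl(X^-\otimes V(\ww)\bigr)[\la]
\]
as a $\Bc(\zz)$-module. Let $D$ be the common composition factor from
Lemma~\ref{split}. Both summands have the subquotient $(D\otimes V(\ww))[\la]$, which
is nonzero by the Pieri rule. So they have a common eigenvalue. Since $\Bc(\zz)$ is
commutative, each summand contains an eigenvector with this eigenvalue.
By Lemma~\ref{equiv}, $\dim\Bc_\la(\zz)<\dim M_\la$.

This inequality is a closed condition on $\zz$, since it says that any $\dim M_\la$
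monomials in the generators are linearly dependent. Hence it holds for all values
of the other entries.

Now assume that neither a) nor b) holds. If $\zz$ has no crossings, then $(\la,\zz)$
is regular by Lemmas~\ref{moves}, \ref{sort} and Theorem~\ref{MTV}. If $\zz$ has
crossings, all of the second kind, then $\la$ is a hook and Theorem~\ref{hook}\,iv)
applies. If $\zz$ has a crossing of the first kind, then $\la$ is $(n)$, $(1^n)$,
or $(2,2)$. In the first two cases $\dim M_\la=1$. In the last case we may take
$\zz=(0,1,0,1)$, and by \eqref{K},
\[
K_4=(1+\si_{34})\,\si_{24}\,(1+\si_{14})=(1+\si_{34})(1+\si_{12})\,\si_{24}\,.
\]
The elements $\si_{12}$ and $\si_{34}$ act on $M_{(2,2)}$ by the same reflection.
So $K_4$ has rank one there, and $\dim\Bc_{(2,2)}(\zz)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Bc(\zz)=\bigoplus_\la\Bc_\la(\zz)$, each of ii)--vi) says that all pairs
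$(\la,\zz)$ are regular. By Theorem~\ref{mainla}, this is true if $\zz$ has no
crossings, and otherwise it fails for $\la=(n-1,1)$ or $\la=(n-2,2)$.
The last assertion follows from vi).
\end{proof}

\section{Frobenius property of the algebras $\Bc_\la(\zz)$}\label{sF}

\begin{thm}\label{frob}
Let $\la\vdash n$. The algebra $\Bc_\la(\zz)$ is Frobenius for all $\zz\in\C^n$ if and
only if $n\le5$ or $\la$ is one of $(n)$, $(n-1,1)$, $(2,1^{n-2})$, $(1^n)$.
\end{thm}

\begin{proof}[Proof of sufficiency]
Let $d_i=\la_i+N-i$. A space $U\in\Omega_\la$ has a unique basis
$f_i=u^{d_i}+\sum_jf_{ij}u^{d_i-j}$, where $1\le j\le d_i$ and
$d_i-j\notin\{d_1,\dots,d_N\}$. Thus $j$ runs over the hook lengths in the $i$-th
row of $\la$. Give the coordinate $f_{ij}$ weight $j$.

The discrete Wronskian of monomials of distinct degrees $m_1,\dots,m_N$ has degree
exactly $\sum_im_i-N(N-1)/2$. By multilinearity, the coefficient of $u^{n-j}$ in
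$F_0$ is a linear combination, with nonzero coefficients, of the coordinates of
weight $j$, plus a polynomial in the coordinates of smaller weight. So in
$\Oc_\la(\zz)$ one coordinate of each occurring weight can be eliminated.

Each of the listed partitions, except $(3,1,1)$, has at least $n-1$ distinct hook
lengths. Then $\Oc_\la(\zz)$ and its quotient $\Bc_\la(\zz)$ are generated by one
element, and such algebras are Frobenius.

Let $\la=(3,1,1)$, and let $E=\bigoplus_cE_c$ be the decomposition into generalized
eigenspaces of $H$. By Theorem~\ref{hook}\,iii) and the Chinese remainder theorem,
$\Bc_\la(\zz)$ is a direct sum of tensor products of the algebras generated by the
power sums of the $H_i$ on spaces $\Lambda^rE_c$. Suppose $\dim E_c\le3$ for all $c$.
Then $r\le1$ or $r\ge\dim E_c-1$, so each of these algebras is generated by one
element, and $\Bc_\la(\zz)$ is Frobenius. Otherwise $H$ has only one eigenvalue,
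which we may take to be $0$. Then $\Delta=5u^4$, so
$P=u^5-\frac52u^4+\frac53u^3-\frac16u+P(0)$, and $0$ is not a multiple root of $P$.
By Theorem~\ref{hook}\,ii), a crossing of the first kind with values $c,c+1$ would
make $c$ both an eigenvalue of $H$ and a multiple root of $P$. So there are no such
crossings, and $\Bc_\la(\zz)\cong\Oc_\la(\zz)$.
\end{proof}

Call a space $U\in\Omega_\la$ \emph{special} if $F_0(u)$ and $F_1(u)$ are divisible
by $u^2(u-1)^2$ and $F_0(-1)F_0(2)\ne0$.

\begin{lem}\label{both}
Let $U\in\Omega_\la$ be special, and let $\zz=(0,1,0,1,\ww)$ be a list of the roots
of $F_0$. Then $U$ is an eigenvalue of $\Bc(\zz)$ on both
$(W_0^+\otimes W_0^+\otimes V(\ww))[\la]$ and
$(W_0^-\otimes W_0^-\otimes V(\ww))[\la]$.
\end{lem}

This is proved in Section~\ref{A1}.

\begin{prop}\label{nonfrob}
If $\Omega_\la$ contains a special space, then $\Bc_\la(\zz)$ is not Frobenius for
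some $\zz$.
\end{prop}

\begin{proof}
Let $U$ be special. Arrange the roots of $F_0$ as $\zz=(0,1,0,1,\ww)$, where
$\ww=(1,\dots,1,\ww',0,\dots,0)$ and no entry of $\ww'$ belongs to $\{-1,0,1,2\}$.
By \eqref{K},
\begin{align*}
K_2&=(1+\si_{34})(1+\si_{12})\,(1-z_n+\si_{2n})\cdots(1-z_5+\si_{25})\,\si_{24}\,,\\
K_3&=\si_{13}\,(\si_{3n}-z_n)\cdots(\si_{35}-z_5)\,(\si_{34}-1)(\si_{12}-1)\,.
\end{align*}
For distinct $a,b,c$, let $\gamma=\si_{ab}\si_{ac}$. Then $1+\gamma$ is invertible,
since $\gamma^3=1$, and
\[
(1\pm\si_{ab})(1\pm\si_{ac})=(1\pm\si_{ab})(1+\gamma)=(1+\gamma)(1\pm\si_{ac}).
\]
By induction, a product $(1\pm\si_{ab_1})\cdots(1\pm\si_{ab_k})$ with equal signs and
distinct $b_i$ has the image of its first factor and the kernel of its last factor.

Among the factors of $K_2$ coming from $\ww$, only those with $z_b=0$ are
noninvertible, and they stand immediately after $1+\si_{12}$. In $K_3$, only those
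with $z_b=1$ are noninvertible, and they stand immediately before $\si_{34}-1$.
Therefore,
\[
\im K_2=\im\,(1+\si_{12})(1+\si_{34}),\qquad
\ker K_3=\ker\,(1-\si_{12})(1-\si_{34}).
\]
By \eqref{seq}, the $\Bc(\zz)$-modules $K_2M_\la$ and $K_3M_\la$ are isomorphic to
the two modules of Lemma~\ref{both}. Hence $K_2$ and $K_3$ generate nonzero ideals
in the local factor of $\Bc_\la(\zz)$ at $U$.

On the other hand, \eqref{K} shows that $\im K_2\subset\im(1+\si_{12})$ and
$\im K_3\subset\im(1-\si_{23})$. By \eqref{zero}, the two ideals have zero
intersection. So the socle of the local factor has dimension at least two.
\end{proof}

\begin{lem}\label{exist}
If $n\ge6$ and $\la$ contains $(2,2)$ or $(3,1,1)$, then $\Omega_\la$ contains a
special space.
\end{lem}

This is proved in Section~\ref{A2}. The partitions in Lemma~\ref{exist} are exactly
those not listed in Theorem~\ref{frob}. So the lemma and Proposition~\ref{nonfrob}
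complete the proof of the theorem.

\begin{example}
Let $\la=(4,1,1)$ and
$\zz=\bigl(0,1,0,1,\frac{1+\sqrt3}2,\frac{1-\sqrt3}2\bigr)$. Then
\begin{equation}\label{bern}
P(u)=u^2(u-1)^2\bigl(u^2-u-\tfrac12\bigr),\qquad\Delta(u)=6u^5 .
\end{equation}
By \eqref{SH}, the only eigenvalue of $S(u)$ on $M_\la$ is $6u^3(u-1)^2$.
The corresponding space is special, and $\Bc_\la(\zz)$ is not Frobenius.
\end{example}

\begin{rem}
For $\zz=(0,1,0,1,z_5,z_6)$ with generic $z_5,z_6$, the polynomial $\Delta(u)/u^2$
has simple nonzero roots, as it does for $z_5=z_6=0$. By Theorem~\ref{hook}, $H$ is
then diagonalizable and $\Bc_{(4,1,1)}(\zz)$ is semisimple. So, unlike maximal
commutativity, the Frobenius property is not determined by the integer differences
among $z_1,\dots,z_n$.
\end{rem}

\appendix
\section{Special spaces of polynomials}

Consider the Grassmannian of $N$-dimensional spaces of polynomials of degree less
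than $n+N$. The polynomials \eqref{F} are defined on it up to a common factor, and
for $C=1$ they are linear in the Pl\"ucker coordinates.

\begin{lem}\label{pl}
Let $U$ be special. Let $U'$ be a point of the Grassmannian sufficiently close to
$U$, let $x$ be sufficiently small, and set $g(u)=u(u-x)$. If the polynomials
$F_0(u+1)$ and $F_1(u)F_1(u+1)$ of $U'$ are divisible by $g$, then so is $F_0(u)$.
\end{lem}

\begin{proof}
Take $C=1$ and let $f=(f_1,\dots,f_N)$. The three-term Pl\"ucker relation gives
\begin{align*}
F_1(u+1)F_1(u)={}&F_2(u+1)F_0(u)\\
&+F_0(u+1)\det\bigl(f(u+1),f(u-2),f(u-3),\dots,f(u-N)\bigr).
\end{align*}
So it suffices to show that $F_2(1)\ne0$ for $U$. We have
$\sum_m(-1)^mF_m(1)f(1-m)=0$, where $F_0(1)=F_1(1)=0$ and $F_N(1)=F_0(2)\ne0$.
If $F_2(1)=0$, the vectors $f(-2),\dots,f(1-N)$ are linearly dependent, which
contradicts $F_0(-1)\ne0$.
\end{proof}

\subsection{Proof of Lemma~\ref{both}}\label{A1}
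By \eqref{seq}, the module $V(0,1,x,x+1,\tilde\ww)$ has a filtration with the four
factors $W_0^\pm\otimes W_x^\pm\otimes V(\tilde\ww)$. The underlying subspaces of
$V^{\otimes n}$ do not depend on $(x,\tilde\ww)$. We claim that for generic
$(x,\tilde\ww)$:
\begin{enumerate}
\item[1)] $T_1(0)$ or $T_1(x)$ is invertible on each factor having a minus sign;
\item[2)] $T_1(1)$ or $T_1(x+1)$ is invertible on each factor having a plus sign.
\end{enumerate}
These are Zariski open conditions. Let $(x,\tilde\ww)$ tend to infinity along a
generic ray. By \eqref{K}, suitable scalar multiples of $T_1(0)$, $T_1(x)$,
$T_1(1)$, $T_1(x+1)$ tend to $\si_{12}-1$, $\si_{34}-1$, $\si_{12}+1$,
$\si_{34}+1$, respectively. This proves the claim.

Consider the pairs $(U',x)\in\Omega_\la\times\C$ such that $g=u(u-x)$ divides
$F_0(u+1)$ and $F_1(u)$. They are defined by four equations, so an irreducible
component $Z$ passing through $(U,0)$ has dimension at least $n-3$.
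By Lemma~\ref{pl}, near $(U,0)$, and hence on all of $Z$,
\[
F_0(u)=g(u)\,g(u-1)\,R(u)
\]
with $R$ monic of degree $n-4$. The map $Z\to\C^{n-3}$, $(U',x)\mapsto(x,R)$, has
finite fibers, since the Wronski map does. So it is dominant. Thus $(U,0)$ is a limit
of points $(U',x)\in Z$ such that 1) holds for every ordering $\tilde\ww$ of the
roots of $R$. Order the roots so that $\tilde\ww\to\ww$.

By Proposition~\ref{spec}, $U'$ is an eigenvalue on $X[\la]$ for one of the four
factors $X$. Since $F_1(0)=F_1(x)=0$, this factor is
$W_0^+\otimes W_x^+\otimes V(\tilde\ww)$. A limit point of normalized eigenvectors
is an eigenvector in $(W_0^+\otimes W_0^+\otimes V(\ww))[\la]$ with eigenvalue $U$.

For the second module, repeat the argument with $F_1(u+1)$ in place of $F_1(u)$,
using 2) in place of 1). \qed

\subsection{Proof of Lemma~\ref{exist}}\label{A2}
By Proposition~\ref{spec}, $\Omega_\la$ contains a special space if and only if, for
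some $\zz$ with $P(-1)P(2)\ne0$, both $P(u)$ and some eigenvalue of $S(u)$ on $M_\la$
are divisible by $u^2(u-1)^2$. This condition does not involve $N$, so it can be
checked for any $N$ not less than the number of parts of $\la$. It is also invariant
under transposition of $\la$. Indeed, by \eqref{S}, the automorphism
$\si\mapsto\operatorname{sign}(\si)\,\si$ sends $S(u;\zz)$ to
$(-1)^{n-1}S(1-u;1-z_1,\dots,1-z_n)$.

Let $n=6$. Up to transposition there are four partitions to consider, and $(4,1,1)$
is covered by \eqref{bern}. Set $s=u+1$, $y=2u+3$, $\theta=\sqrt5$, and
$\delta=u^2(u-1)^2$. Expanding the determinants \eqref{F} shows that the following
spaces are special.
\begin{itemize}
\item For $\la=(4,2)$, $N=2$, the span of $s^2$ and $s^5-s^3$. Here
$F_0=\delta\,(u^2-u)$ and $F_1=2\delta\,(u+1)^2$.
\item For $\la=(3,3)$, $N=2$, the span of $s^3$ and $s^4-s^2$. Here
$F_0=\delta\,(u^2-u+1)$ and $F_1=2\delta\,(u+1)^2$.
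\item For $\la=(3,2,1)$, $N=3$, the span of $\theta y-1$, $(y^2-1)(y-\theta)$, and
$y^2(y^2-1)(y-\theta)$. Here
\begin{align*}
F_0&=\tfrac18\,\delta\,\bigl(8u^2-(8+6\theta)u+5+3\theta\bigr),\\
F_1&=\tfrac38\,\delta\,\bigl(8u^2+(8-6\theta)u-3-7\theta\bigr).
\end{align*}
\end{itemize}

Now let $n>6$ and $N\ge n$. Let $Y$ be the closed subset of the Grassmannian on
which $\delta$ divides $F_0$ and $F_1$. We first show that $Y\cap\Omega_\nu$ is empty
for $|\nu|\le5$. Suppose that $U\in Y\cap\Omega_\nu$. Then $|\nu|=\deg F_0\ge4$.
The polynomial $F_1-NF_0$ is an eigenvalue of $S(u)$ on $M_\nu$, so its leading term
is $|\nu|\,u^{|\nu|-1}$. Hence $|\nu|=5$, $F_1-NF_0=5\delta$, and
$F_0=\delta\,(u-w)$ for some $w$. The coefficient of $u^3$ in \eqref{S} gives
$-10=-4(2+w)+\kappa$, where $\kappa\in\{0,\pm2,\pm5,\pm10\}$ is the eigenvalue of
$\sum_{a<b}\si_{ab}$ on $M_\nu$. Thus $w\ne-1,2$, and $U$ is special.
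By Proposition~\ref{nonfrob}, this contradicts the part of Theorem~\ref{frob}
already proved.

The boundary of a Schubert cell $\Omega_\nu$ is a hyperplane section of the
projective variety $\overline\Omega_\nu$, and is the union of the varieties
$\overline\Omega_{\nu'}$, where $\nu'$ is $\nu$ with one box removed.
By induction on $|\nu|$,
\begin{equation}\label{dim}
\dim\bigl(Y\cap\overline\Omega_\nu\bigr)\le|\nu|-6\qquad\text{for }|\nu|\ge6 .
\end{equation}

Choose $\mu\subset\la$ with $|\mu|=6$ that contains $(2,2)$ or $(3,1,1)$, and a
special space $U\in\Omega_\mu\subset\overline\Omega_\la$. By Lemma~\ref{pl} with
$x=0$, near $U$ the set $Y$ is defined by six equations, saying that $u^2$ divides
$F_0(u+1)$ and $\delta$ divides $F_1(u)$. So $Y\cap\overline\Omega_\la$ has dimension
at least $n-6$ at $U$. By \eqref{dim}, its intersection with the boundary of
$\Omega_\la$ has dimension at most $n-7$. Hence $Y\cap\Omega_\la$ has points
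arbitrarily close to $U$. They are special, because $F_0(-1)F_0(2)\ne0$ is an open
condition. \qed

\end{document}
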